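# A one-test-function proof of the Canino–Sciunzi uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canino and Sciunzi proved that $-\Delta u=f/u^\beta$, with $0\le f\in L^1(\Omega)$ and $\beta>1$, has at most one positive $H^1_{\rm loc}$ solution with zero boundary values on an arbitrary bounded open set $\Omega$. Their proof passes through an obstacle problem. We prove the theorem, and the comparison principle behind it, by inserting one explicit test function and applying the Cauchy–Schwarz and Poincaré inequalities. The same test function handles operators of $p$-Laplace type on arbitrary open sets.

## 1. The theorem and earlier proofs

Let $\Omega\subset\mathbb R^N$ be a bounded open set, with no regularity assumed. Let $\beta>0$ and $0\le f\in L^1_{\rm loc}(\Omega)$. Consider

$$-\Delta u=f\,u^{-\beta},\qquad u>0\quad\text{in }\Omega. \tag{1}$$

A *subsolution* is a function $u\in H^1_{\rm loc}(\Omega)$ with $u>0$ a.e. and $fu^{-\beta}\in L^1_{\rm loc}(\Omega)$, such that

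$$\int_\Omega\nabla u\cdot\nabla\psi\le\int_\Omega f u^{-\beta}\psi\qquad\text{for all }0\le\psi\in C_c^\infty(\Omega). \tag{2}$$

A *supersolution* is defined with the inequality reversed, and a *solution* is both. Following [3, 4], we say that $u\le0$ *on* $\partial\Omega$ if

$$(u-\varepsilon)^+\in H^1_0(\Omega)\qquad\text{for every }\varepsilon>0. \tag{3}$$

For positive $u$, this is the meaning of the zero Dirichlet condition.

**Theorem 1.** *If $u$ is a subsolution of (1) satisfying (3) and $v$ is a supersolution, then $u\le v$ a.e. In particular, (1) has at most one solution satisfying (3).*

Canino and Sciunzi [4, Theorems 1.2 and 2.2] prove this for $\beta>1$, $f\in L^1(\Omega)$, and functions that are essentially bounded away from zero on compact sets. Those assumptions imply $fu^{-\beta}\in L^1_{\rm loc}(\Omega)$. So Theorem 1 contains both their main theorem and their comparison principle.

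### The difficulty

Solutions need not belong to $H^1_0(\Omega)$. They fail to do so for $f=1$ and $\beta\ge3$, even on smooth domains [12]. One would like to test the difference of the two equations with $(u-\varepsilon-v)^+$. This function lies between $0$ and $(u-\varepsilon)^+\in H^1_0(\Omega)$, but that does not bound its gradient. We have no a priori control of $\nabla v$ near the boundary on the set where $v$ is small and $u$ is not.

### Previous work

The classical theory is developed in [6], and existence for $f\in L^1$ is due to Boccardo and Orsina [2]. See [14] for a survey. Uniqueness has a short proof for solutions in $H^1_0(\Omega)$; see [1] and [4, Theorem 3.1]. The approaches I know for infinite-energy weak solutions are the following.

* **Obstacle problem.** Canino and Sciunzi [4], building on Canino and Degiovanni [3], truncate the nonlinearity and minimize the resulting energy over $\{w\in H^1_0:0\le w\le v\}$. A perturbation argument in the variational inequality shows that the minimizer $w$ is a supersolution of the truncated equation. A further truncation and density argument then compares $u$ with $w+\varepsilon$.

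* **Very weak solutions.** Oliva and Petitta [13] use weighted estimates, linear duality theory and a Kato inequality. They allow more general solutions and data, but assume that $\partial\Omega$ is smooth.

* **A different notion of solution.** Giachetti, Martínez-Aparicio and Murat [8] prove uniqueness for solutions defined through a special class of test functions.

* **Linear potential theory.** Kato's inequality [11] shows that $(u-\varepsilon-v)^+$ is subharmonic. One can then appeal to Hervé's maximum principle [10] for local subsolutions dominated by an $H^1_0$ function. This is quick to state, but it leaves the boundary difficulty inside the quoted maximum principle.

### What is new

The contribution is the proof. Instead of approximating $(u-\varepsilon-v)^+$, we **approximate $(u-\varepsilon)^+$ from below first, and subtract $v$ afterwards**. The test function is

$$\psi=\Big(\min\{(u-\varepsilon)^+,\varphi\}-v\Big)^+,\qquad\varphi\in C_c^\infty(\Omega).$$

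It has compact support because $v\ge0$, and the approximation error does not involve $v$.

The proof needs no auxiliary problem, truncated nonlinearity, compactness argument, Kato inequality or maximum principle. It uses none of the results described above. Taking a minimum with a smooth approximant is a standard device, and [4] applies it to differences already known to lie in $H^1_0$. The change of order is what makes the obstacle problem unnecessary. I have not seen this argument in the literature on (1).

## 2. Proof of Theorem 1

We use three textbook facts [9, Chapter 7]. Write $\|\cdot\|$ for the $L^2(\Omega)$ norm.

**(a) Positive parts.** If $w\in H^1_{\rm loc}(\Omega)$, then $w^+\in H^1_{\rm loc}(\Omega)$ and $\nabla w^+=\mathbf 1_{\{w>0\}}\nabla w$ a.e.

**(b) Poincaré's inequality.** $\|w\|\le C_\Omega\|\nabla w\|$ for $w\in H^1_0(\Omega)$.

**(c) Mollification.** Suppose $0\le\psi\in H^1_{\rm loc}(\Omega)$ is bounded and has compact support in $\Omega$. Then $\psi\in H^1_0(\Omega)$, and $\psi$ may be used in (2) and in the reversed inequality. Indeed, its mollifications are nonnegative, uniformly bounded and supported in a fixed compact set, and they converge to $\psi$ in $H^1$ and a.e. The right side of (2) passes to the limit by dominated convergence.

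**Proof.** Fix $\varepsilon>0$ and let $h=(u-\varepsilon)^+\in H^1_0(\Omega)$. For any $\varphi\in C_c^\infty(\Omega)$, put

$$r=(h-\varphi)^+,\qquad \psi=(h-r-v)^+ .$$

Since $h-r=\min\{h,\varphi\}$ and $v\ge0$, we have $0\le\psi\le\varphi^+$. So $\psi$ is an admissible test function, by (a) and (c).

On $\{\psi>0\}$ we have $h>v\ge0$, and therefore $h=u-\varepsilon$. Hence, a.e. on this set,

$$u>v\qquad\text{and}\qquad\nabla\psi=\nabla(u-v)-\nabla r .$$

Off this set, $\psi$ and $\nabla\psi$ vanish a.e. Subtracting the inequalities for $u$ and $v$ therefore gives

$$\int_\Omega(\nabla\psi+\nabla r)\cdot\nabla\psi=\int_\Omega\nabla(u-v)\cdot\nabla\psi\le\int_\Omega f\,(u^{-\beta}-v^{-\beta})\,\psi\le0 .$$

By Cauchy–Schwarz, $\|\nabla\psi\|\le\|\nabla r\|$. Since $(h-v)^+\le\psi+r$, facts (b) and (a) give

$$\|(h-v)^+\|\le C_\Omega\|\nabla r\|+\|r\|\le C_\Omega\|\nabla(h-\varphi)\|+\|h-\varphi\| .$$

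As $h\in H^1_0(\Omega)$, we can choose $\varphi$ to make the right side arbitrarily small. Thus $h\le v$, and so $u\le v+\varepsilon$ a.e. Letting $\varepsilon\to0$ gives $u\le v$ a.e.

If $u$ and $v$ are both solutions satisfying (3), exchanging them gives $u=v$. $\qquad\blacksquare$

This completes the proof of the main theorem. The remaining sections are complements.

## 3. The other uniqueness statements of Canino and Sciunzi

**Corollary 2.** *Equation (1) has at most one solution $u$ such that $u^q\in H^1_0(\Omega)$ for some $q\ge1$.*

**Proof.** The function $G(t)=\big((t^+)^{1/q}-\varepsilon\big)^+$ is Lipschitz on $\mathbb R$ and vanishes at $0$. Composition with such a function preserves $H^1_0(\Omega)$. So $(u-\varepsilon)^+=G(u^q)\in H^1_0(\Omega)$, and Theorem 1 applies. $\blacksquare$

Taking $q=\max\{1,(\beta+1)/2\}$ gives uniqueness in the Boccardo–Orsina class [4, Theorem 1.3]. Taking $q=1$ gives [4, Theorem 3.1].

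## 4. The same test function for quasilinear operators

The obstacle method was extended to the $p$-Laplacian in [5], with restrictions on the datum or on the geometry of the domain. It was used again in [15], on smooth bounded domains, with an additional sublinear term and a positivity assumption on the coefficients. See [7] for a recent comparison principle for Finsler $p$-Laplacians in exterior domains. For nonincreasing right-hand sides, our test function replaces the obstacle problem in the quasilinear setting too. No variational structure is needed.

Let $1<p<\infty$, and now let $\Omega\subset\mathbb R^N$ be any open set, possibly unbounded. The space $W^{1,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in the full $W^{1,p}$ norm. Let $A:\Omega\times\mathbb R^N\to\mathbb R^N$ be a Carathéodory function. Assume there are $\alpha,\Lambda>0$ such that, for a.e. $x$ and all $\xi\ne\eta$,

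$$A(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad |A(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad \big(A(x,\xi)-A(x,\eta)\big)\cdot(\xi-\eta)>0 .$$

**Theorem 3.** *Let $u,v\in W^{1,p}_{\rm loc}(\Omega)$, with $v\ge0$ and $(u-\varepsilon)^+\in W^{1,p}_0(\Omega)$ for every $\varepsilon>0$. Suppose that $g\in L^1_{\rm loc}(\Omega)$ satisfies $g\le0$ a.e. on $\{u>v\}$, and that*

$$\int_\Omega\big(A(x,\nabla u)-A(x,\nabla v)\big)\cdot\nabla\psi\le\int_\Omega g\,\psi\qquad\text{for all }0\le\psi\in C_c^\infty(\Omega).$$

*Then $u\le v$ a.e.*

With $g=F(x,u)-F(x,v)$, this gives comparison and uniqueness for $-\operatorname{div}A(x,\nabla u)=F(x,u)$ whenever $F(x,\cdot)$ is nonincreasing and the right-hand sides are locally integrable.

**Proof.** Facts (a) and (c) hold in $W^{1,p}$ as well. Fix $\varepsilon>0$ and let $h=(u-\varepsilon)^+$. Choose $\varphi_n\in C_c^\infty(\Omega)$ converging to $h$ in $W^{1,p}$ and a.e. Put

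$$r_n=(h-\varphi_n)^+,\qquad\psi_n=(h-r_n-v)^+,\qquad E_n=\{\psi_n>0\},\qquad E=\{h>v\}.$$

Then $r_n\to0$ in $W^{1,p}$ and a.e. We have $E_n\subset E$, and almost every point of $E$ lies in $E_n$ for all large $n$. Set

$$B=A(x,\nabla h)-A(x,\nabla v),\qquad D=B\cdot\nabla(h-v)\ge0,\qquad I_n=\int_{E_n}D .$$

Since $0\le\psi_n\le\varphi_n^+$, the function $\psi_n$ is admissible and $I_n$ is finite. Almost everywhere on $E$ we have $u>v$ and $\nabla u=\nabla h$. Testing with $\psi_n$ therefore gives

$$I_n\le\int_{E_n}B\cdot\nabla r_n. \tag{4}$$

Below, $C$ depends only on $p,\alpha,\Lambda$, and $p'=p/(p-1)$. By the assumptions on $A$ and Young's inequality,

$$D\ge\alpha|\nabla v|^p-\Lambda|\nabla h|^{p-1}|\nabla v|-\Lambda|\nabla v|^{p-1}|\nabla h|\ge\tfrac\alpha2|\nabla v|^p-C|\nabla h|^p .$$

Together with the growth bound on $A$, this yields $|B|^{p'}\le C(D+|\nabla h|^p)$. Hölder's inequality in (4) now gives

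$$I_n\le C\big(I_n+\|\nabla h\|_p^p\big)^{1/p'}\|\nabla r_n\|_p\le C\big(1+I_n+\|\nabla h\|_p^p\big)\|\nabla r_n\|_p .$$

Since $\|\nabla r_n\|_p\to0$, it follows that $I_n\to0$. Fatou's lemma gives $\int_E D=0$, so $\nabla h=\nabla v$ a.e. on $E$ by strict monotonicity.

Consequently $\nabla\psi_n=-\mathbf 1_{E_n}\nabla r_n\to0$ in $L^p$. Also $\psi_n\to(h-v)^+$ in $L^p$, because $|\psi_n-(h-v)^+|\le r_n$. Extend these functions by zero to $\mathbb R^N$, noting that each $\psi_n$ then lies in $W^{1,p}(\mathbb R^N)$. The limit $(h-v)^+$ belongs to $L^p(\mathbb R^N)$ and has zero distributional gradient, so it vanishes. Thus $u\le v+\varepsilon$ a.e., and we let $\varepsilon\to0$. $\blacksquare$
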